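\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{{\mathbf O}}

\begin{document}
\title[Almost free actions on trees]{Most actions on trees are almost free when most elements are}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a locally finite tree and $G$ a closed subgroup of $\Aut(T)$ that is either locally decomposable, or micro-supported and $2$-transitive on the boundary. Suppose that almost every element of $G$ fixes only finitely many vertices. We prove that adjoining a Haar-random element of $G$ to a countable almost free subgroup $\Gamma$ gives an almost free action of $\Gamma*\Z$. For the full automorphism group of a regular tree this is a theorem of Ab\'ert and Glasner. We also remove the assumption on $\Gamma$: for every countable $\Gamma\le G$, the random element creates no fixed rays beyond those forced by the conjugates of $\Gamma$.
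\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an infinite, locally finite tree and let $G\le\Aut(T)$ be a closed subgroup with left Haar measure $\mu$. A subgroup acts \emph{almost freely} if none of its nontrivial elements fixes infinitely many vertices. By K\"onig's lemma, this means that none of them fixes a ray pointwise. For a directed edge $e$, let $R_e$ be the group of elements of $G$ supported in the half-tree into which $e$ points. We call $G$ \emph{micro-supported} if $R_e\neq1$ for every $e$, and \emph{locally decomposable} if $R_eR_{\bar e}$ is open in $G$ for every $e$.

Given $\Gamma\le G$ and $a\in G$, let $w\mapsto w(a)$ be the homomorphism from $\Gamma*\Z=\Gamma*\langle t\rangle$ to $G$ that substitutes $a$ for $t$.

\begin{defn}
The element $a$ is \emph{free from} $\Gamma$ if, whenever $w(a)$ fixes a ray pointwise, $w$ can be written in $\Gamma*\Z$ as a product $c_1\cdots c_m$, where each $c_i$ is conjugate to an element of $\Gamma$ and each $c_i(a)$ fixes a subray pointwise.
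\end{defn}

\begin{thm}[Main theorem]
Assume that either
\begin{itemize}
\item[(a)] $G$ is locally decomposable; or
\item[(b)] all degrees in $T$ are at least $3$, and $G$ is micro-supported and $2$-transitive on $\partial T$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(1)] Almost every element of $G$ fixes only finitely many vertices.
\item[(2)] For every countable $\Gamma\le G$, almost every $a\in G$ is free from $\Gamma$.
\item[(3)] For every countable $\Gamma\le G$ acting almost freely and almost every $a\in G$, the map $w\mapsto w(a)$ is injective on $\Gamma*\Z$ and its image acts almost freely.
\end{itemize}
In case {\rm(b)} they are also equivalent to the following.
\begin{itemize}
\item[(4)] Every element of $G$ that fixes a ray pointwise agrees, near the end of that ray, with an element of $G$ fixing at least three ends.
\end{itemize}
\end{thm}

Case (a) includes all profinite branch groups and all closed groups with Tits' independence property. In case (b) no independence property is assumed.

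\begin{cor}\label{cor:tuples}
Assume {\rm(a)} or {\rm(b)}, and let $n\ge1$. Then $n$ independent Haar-random elements of $G$ almost surely generate a free group of rank $n$ acting almost freely if and only if {\rm(1)} holds. In particular, $n$ random elements of a profinite branch group almost surely generate a free group of rank $n$ acting freely on the boundary if and only if the branch group has fixed-point proportion zero.
\end{cor}

Here the fixed-point proportion is the measure of the set of elements that fix an end. In the next statement, the \emph{local action} at a vertex is the permutation group that its stabilizer induces on its neighbors.

\begin{cor}\label{cor:local}
Let $T$ be $d$-regular, $d\ge3$. A Burger--Mozes group $U(F)$ satisfies {\rm(1)--(3)} if and only if $F$ is $2$-transitive. An arbitrary closed group that is $2$-transitive on $\partial T$ satisfies {\rm(1)--(3)} if $d\ge 6$ and all its local actions contain $\Alt(d)$, and also if $d>59^2$ and all its local actions have insoluble point stabilizers.
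\end{cor}

Ab\'ert and Glasner \cite{AG} proved (3) for the full automorphism group of a regular tree. Earlier, Ab\'ert and Vir\'ag \cite{AV} had shown that random subgroups of level-transitive iterated wreath products act freely on the boundary of the rooted tree. For weakly branch groups, Ab\'ert \cite{Ab} obtained freeness outside a null set of ends. The strongest result we know on freeness at every end is due to Fari\~na-Asategui and Radi \cite{FR}, who treat profinite branch groups that are super strongly fractal. Those groups have fixed-point proportion zero. Corollary~\ref{cor:tuples} shows that this necessary condition suffices by itself, with no self-similarity. The condition is not automatic, by examples of Radi \cite{Ra}. As far as we know, statement (2) is new even for $\Aut(T)$.

As in \cite{AV,AG,FR}, we follow a point through the letters of a word and vary the random element at a place that is used only once. The choice of the deepest such place comes from \cite{AG}. These papers go on to show that the word is Haar-distributed on suitable subtrees. We do not attempt this. A density argument reduces every word to a single coset of some $R_e$. In case (b), hypothesis (1) gives no direct information about such a coset, since $R_eR_{\bar e}$ is not assumed to have positive measure. The second half of the proof bridges this gap.

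\subsection*{Remark}
Some hypothesis such as (a) or (b) is needed, and neither of them implies (1); see Sections~\ref{s:ex1} and~\ref{s:ex2}. We do not treat boundary-$2$-transitive groups in which all the $R_e$ are trivial. The last sentence of Corollary~\ref{cor:local} uses a theorem of Reid \cite{Re} and the classification of finite $2$-transitive groups. The main theorem uses neither.

\subsection*{Organization of the paper}
Section~2 fixes notation, Section~3 contains the proof of the main theorem, and Section~4 contains the corollaries and examples. Lemmas and propositions are cited by the number of the subsection in which they appear.

\section{Notation and preliminaries}

\subsection{Trees and shadows}\label{s:trees}
Groups act on the left. Edges and paths are directed, paths do not backtrack, and $\one$ is a base vertex. The \emph{shadow} $T_e$ of an edge $e=(x,y)$ is the set of vertices closer to $y$ than to $x$. We regard it as a tree rooted at $y$, with $n$-th level $L_n(e)$ and set of ends $\partial T_e$. An edge $f$ is \emph{$n$ steps below} $e$ if $T_f\subseteq T_e$ and $f$ terminates in $L_n(e)$. The \emph{children} of $e$ are the edges one step below it.

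If an automorphism $g$ carries $e$ to an edge strictly below $e$, then $g$ is hyperbolic and its attracting end lies in $\partial T_{ge}$ (see \cite{Se}). In particular, the hyperbolic elements form an open set, on which the attracting end varies continuously.

\subsection{Rigid stabilizers}
The group $R_e$ consists of the elements of $G$ that fix every vertex outside $T_e$. It is a compact normal subgroup of the edge stabilizer $G_e$, and it contains $R_f$ for every $f$ below $e$. A random element of a compact group is always Haar-distributed. Since $\mu$ is right invariant under compact subgroups, every Borel set $E\subseteq G$ satisfies
\begin{equation}\label{eq:avg}\tag{$*$}
\mu(E)=\int_G \PP_{r\in R_e}(ar\in E)\,d\mu(a).
\end{equation}

\subsection{Horospheres}
Let $\HH$ be the set of parametrized rays $(x_j)_{j\ge j_0}$, $j_0\in\Z$, where two rays are identified if their $j$-th terms agree for all large $j$. This is the space of horospheres. Each $h\in\HH$ lies over an end, and two points over the same end differ by a shift of the index. An automorphism fixes $h$ exactly when it fixes pointwise some ray to that end.

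\subsection{Fixed points in a coset}\label{s:burnside}
We need a classical variant of the orbit counting lemma.

\begin{lem}
Let a compact group $S$ act continuously on a finite set $W$, and let $h\in\Sym(W)$ normalize the image of $S$. Let $Z$ be the number of fixed points of $hs$, for a random $s\in S$. Then $\EE Z$ is the number of $h$-invariant $S$-orbits on $W$, and $\EE Z^2$ is at most the number of $S$-orbits on $W^2$.
\end{lem}

\begin{proof}
The probability that $hsx=x$ is $1/|Sx|$ if $h$ preserves $Sx$, and $0$ otherwise. Sum over $x\in W$, and then apply the same formula to $W^2$.
\end{proof}

\subsection{The coset condition}\label{s:C}
The proof passes through the following property of $G$.
\begin{itemize}
\item[(C)] For every edge $e$, every $g\in G_e$ and almost every $r\in R_e$, the element $gr$ fixes only finitely many vertices of $T_e$.
\end{itemize}
Taking $g=1$, we see that under (C) the stabilizer in $R_e$ of any $\xi\in\partial T_e$ is a proper closed subgroup. Hence a random $r\in R_e$ moves $\xi$ with probability at least $1/2$.

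\section{Proof of the main theorem}

\subsection{The easy implications}\label{s:easy}
Suppose that $\Gamma$ acts almost freely and that $a$ is free from $\Gamma$. If $w(a)$ fixes a ray pointwise, then all the factors $c_i$ in the definition are trivial, so $w=1$. Thus (2) implies (3). Taking $\Gamma=1$ shows that (3) implies (1).

In case (a), condition (1) implies (C). Indeed, for $g\in G_e$ the coset $gR_eR_{\bar e}$ is open, and $\mu$ restricts on it to a multiple of the product measure of $R_e\times R_{\bar e}$. So $grr'$ has a finite fixed set for almost every pair $(r,r')$, and it agrees with $gr$ on $T_e$.

Case (a) therefore follows from the next statement, which we prove in Sections~\ref{s:graph}--\ref{s:twice}.

\begin{prop}
Every closed group $G\le\Aut(T)$ that satisfies {\rm(C)} satisfies {\rm(2)}.
\end{prop}

\subsection{A graph on the horospheres}\label{s:graph}
Fix a countable group $\Gamma\le G$. For $a\in G$, let $\mathcal X_a$ be the graph with vertex set $\Gamma\backslash\HH$ that has, for each $h\in\HH$, one edge labeled $h$ from $\Gamma h$ to $\Gamma ah$. Loops and multiple edges count as cycles.

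\begin{lem}
If $\mathcal X_a$ has no cycles, then $a$ is free from $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $w(a)h=h$, where $w=\gamma_nt^{\epsilon_n}\cdots\gamma_1t^{\epsilon_1}\gamma_0$ with $\gamma_i\in\Gamma$ and $\epsilon_i=\pm1$. We show by induction on $n$ that $w$ is a product of conjugates of elements of $\Gamma$ whose values at $a$ fix $h$. This is clear for $n=0$.

For $n>0$, applying the letters of $w$ to $h$ one at a time gives a closed walk of length $n$ in a forest. Some steps $i$ and $i+1$ must cross the same edge in opposite directions. This means that $\epsilon_{i+1}=-\epsilon_i$ and that $\gamma_i$ fixes $v(a)h$, where $v=t^{\epsilon_i}\gamma_{i-1}\cdots\gamma_0$. Write $w=u\gamma_iv=(uv)(v^{-1}\gamma_iv)$. The values of both factors fix $h$, and $uv$ has an expression with $n-2$ letters $t^{\pm1}$.
\end{proof}

It now suffices to show that $\mathcal X_a$ almost surely has no cycles.

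\subsection{A normal form for cycles}\label{s:normal}
Consider formal expressions
\[
w=\gamma_nt^{\epsilon_n}\cdots\gamma_1t^{\epsilon_1},\qquad n\ge1,\quad \epsilon_1=1.
\]
Put $p_0=1$ and $p_i=\gamma_it^{\epsilon_i}p_{i-1}$. Put $u_i=p_{i-1}$ if $\epsilon_i=1$, and $u_i=t^{-1}p_{i-1}$ if $\epsilon_i=-1$.

Suppose that $\mathcal X_a$ has a cycle. Its edge labels are distinct points of $\HH$. Choose an end $\xi$ over which some label lies. Among the labels over $\xi$ choose the deepest one $h=(x_j)$, so that the others have the form $(x_{j-m})$ with $m>0$. Traverse the cycle starting with the edge $h$ in its forward direction. Let $\epsilon_i$ record the direction of step $i$, and let $\gamma_i$ carry the point of $\HH$ at which step $i$ ends to the point at which the next step starts. This gives an expression $w$ as above, with $w(a)h=h$, for which the $i$-th label is $u_i(a)h$.

There are two possibilities.
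\begin{itemize}
\item[(I)] $u_i(a)\xi\ne\xi$ for all $i\ge2$.
\item[(II)] Some $u_i(a)$ with $i\ge2$ fixes $\xi$, and each one that does so satisfies $u_i(a)x_j=x_{j-m_i}$ for some $m_i>0$ and all large $j$.
\end{itemize}
There are only countably many expressions. So we fix $w$, and show that each possibility occurs only for a null set of $a$.

\subsection{Perturbing a word}\label{s:perturb}
\begin{lem}
Let $a,r\in G$ and let $y$ be a vertex. If $r$ fixes $u_i(a)y$ for all $i\ge2$, then
\[
w(ar)r^{-1}y=w(a)y\qquad\text{and}\qquad u_i(ar)r^{-1}y=u_i(a)y\quad(i\ge2).
\]
\end{lem}

\begin{proof}
Since $\epsilon_1=1$, we have $p_1(ar)r^{-1}y=p_1(a)y$. For $i\ge2$ put $y_i=u_i(a)y$. When $w(a)$ is applied to $y$, the letter $a^{\epsilon_i}$ takes $y_i$ to $ay_i$ or takes $ay_i$ to $y_i$. As $ry_i=y_i$, the letter $(ar)^{\epsilon_i}$ does the same. The claim follows by induction on $i$.
\end{proof}

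\subsection{An end that is visited once}
In case (I), every edge $e$ far enough along a ray to $\xi$ has the following properties:
\begin{itemize}
\item $u_i(a)T_e\cap T_e=\emptyset$ for all $i\ge2$;
\item $w(a)$ fixes $e$ and infinitely many vertices of $T_e$.
\end{itemize}
Fix $e$ and let $E$ be the Borel set of all $a$ with these two properties. Let $a\in E$, $r\in R_e$ and $y\in T_e$. Lemma~\ref{s:perturb}, applied to the vertex $ry$, gives $w(ar)y=w(a)ry$. By (C) with $g=w(a)$, we get $ar\notin E$ for almost every $r$. So $E$ meets every left coset of $R_e$ in a null subset of that coset, and $\mu(E)=0$ by \eqref{eq:avg}. There are countably many edges, so this settles case (I).

\subsection{An end that is visited more than once}\label{s:twice}
Fix an index $i_0\ge2$ and put $z=wu_{i_0}^{-1}$. Whenever $z(a)$ is hyperbolic, let $\xi(a)$ be its attracting end, let $(x_j)_{j\ge0}$ be the ray from $\one$ to $\xi(a)$, and put $e_j=(x_{j-1},x_j)$. For $J\ge1$, let $E_J$ be the Borel set of all $a$ such that $z(a)$ is hyperbolic and the following hold.
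\begin{itemize}
\item $w(a)x_j=x_j$ for all $j\ge J$.
\item For each $i\ge2$, either there is $0<m_i\le J$ with $u_i(a)x_j=x_{j-m_i}$ for all $j\ge J$, or $u_i(a)x_j\notin T_{e_J}$ for all $j\ge J$. The first alternative holds for $i=i_0$.
\end{itemize}
If (II) occurs and $u_{i_0}(a)$ fixes $\xi$, then $z(a)$ translates toward $\xi$, and $a\in E_J$ for large $J$. So we have to show that $\mu(E_J)=0$.

\begin{lem}
Let $a\in E_J$ and $M>J$, and suppose that $r\in R_{e_M}$ moves $\xi(a)$. Then $z(ar)$ is hyperbolic, $\xi(ar)\in\partial T_{e_M}$, and $ar\notin E_J$.
\end{lem}

\begin{proof}
The vertices $x_j$ and edges $e_j$ are those associated with $a$. Let $j$ be the least index with $rx_j\ne x_j$, so that $j>M$. Let $l\in\{j-1,j\}$. For $i\ge2$, the vertex $u_i(a)x_l$ either precedes $x_j$ on the ray or lies outside $T_{e_M}$. In both cases $r$ fixes it. With $m=m_{i_0}$, Lemma~\ref{s:perturb} gives
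\[
w(ar)r^{-1}x_l=x_l\qquad\text{and}\qquad z(ar)x_{l-m}=x_l .
\]
By the second equation, $z(ar)$ carries $e_{j-m}$ to $e_j$. So it is hyperbolic and $\xi(ar)\in\partial T_{e_j}\subseteq\partial T_{e_M}$. In particular $x_j$ is also the $j$-th vertex of the ray from $\one$ to $\xi(ar)$. By the first equation, $w(ar)^{-1}x_j=r^{-1}x_j\ne x_j$. Hence $ar\notin E_J$.
\end{proof}

Suppose that $\mu(E_J)>0$. Choose a compact set $K\subseteq E_J$ of positive measure and an open set $O\supseteq K$ with $\mu(O\setminus K)<\mu(K)/2$. Let $e$ range over the edges that point away from $\one$ and terminate at distance $M$ from it. The groups $R_e$ fix the ball of radius $M$ about $\one$, so we can choose $M>J$ with $KR_e\subseteq O$ for all these $e$. Put
\begin{align*}
K_e&=\{a\in K:\ \xi(a)\in\partial T_e\},\\
D_e&=\{b\in O\setminus K:\ z(b)\text{ is hyperbolic and }\xi(b)\in\partial T_e\}.
\end{align*}
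By the lemma and Section~\ref{s:C}, we have $\PP_{r\in R_e}(ar\in D_e)\ge1/2$ for every $a\in K_e$. So \eqref{eq:avg} gives $\mu(D_e)\ge\mu(K_e)/2$. The sets $K_e$ partition $K$ and the sets $D_e$ are disjoint. Summing, we get $\mu(O\setminus K)\ge\mu(K)/2$, a contradiction.

This proves Proposition~\ref{s:easy}, and with it case (a) of the theorem.

\subsection{Rigid stabilizers have open orbits}\label{s:open}
For the rest of this section we assume (b). It remains to prove that (1) implies (4) and that (4) implies (C).

By \cite[Lemma~3.1.1]{BM}, every vertex stabilizer of a closed boundary-$2$-transitive group is transitive on $\partial T$. It follows that $G_e$ is transitive on $\partial T_e$. It also follows that two paths of equal length lie in one $G$-orbit whenever their initial vertices are at even distance. In particular, the degrees are bounded by some $\Delta$.

\begin{lem}
There is $k\ge1$ such that, whenever $f$ is at least $k$ steps below $e$, the set $\partial T_f$ lies in a single $R_e$-orbit. The same then holds for each level of $T_f$.
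\end{lem}

\begin{proof}
Choose $r\in R_e$ and $\xi\in\partial T_e$ with $\zeta=r\xi\ne\xi$. The $\sigma$-compact group $G$ is transitive on the locally compact space of pairs of distinct ends. By Baire's theorem, its open subgroup $G_e$ has open orbits there. So for every $\zeta'$ near $\zeta$ there is $g\in G_e$ with $g(\xi,\zeta)=(\xi,\zeta')$. Then $grg^{-1}\in R_e$ carries $\xi$ to $\zeta'$, and therefore $R_e\xi$ is open.

The group $G_e$ permutes the $R_e$-orbits in $\partial T_e$ transitively, so all of them are open. Compactness gives a value of $k$ for the edge $e$, and there are at most two orbits of edges.
\end{proof}

In particular, if $g$ fixes such an edge $f$ and $\xi\in\partial T_f$, then $gr$ fixes $\xi$ for some $r\in R_e$.

\subsection{Forks and windows}\label{s:forks}
A \emph{fork at $f$} is an ordered pair of ends that pass through two different children of $f$. If $f$ is below $e$, the orbits of $R_e$ divide the forks at $f$ into classes. The rigid stabilizers of the children of $f$ lie in $R_e$ and have disjoint supports. So, by Lemma~\ref{s:open}, \emph{the class of a fork is determined by the two edges $k+1$ steps below $f$ through which it passes}. In particular there are finitely many classes.

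As $e$ moves up, the partition becomes coarser. The number of classes depends only on the orbit of $f$ and on the number of steps from $e$ to $f$. We enlarge $k$, once and for all, so that this number is constant from $k$ steps on.

A \emph{window} is a path $p$ of length $k+1$. Its last edge $f$ is $k$ steps below its first edge $e$. Let $Q(p)$ be the set of $R_e$-classes of forks at $f$. The pointwise stabilizer of $p$ in $G$ acts continuously on this finite set. For $g$ in that stabilizer, put
\[
\chi(g,p)=\text{the number of fixed points of $g$ on }Q(p).
\]
The windows of a path are its subpaths of length $k+1$, with the same direction.

For an end $\eta$, let $N_\eta$ be the union of the groups $R_{e'}$ with $\eta\notin\partial T_{e'}$. This is the group of elements of $G$ that act trivially near $\eta$, and it is normal in $G_\eta$. It is the increasing union of the groups $R_{e'}$, where $e'$ points away from $\eta$ and moves toward $\eta$ along any given ray.

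We say that $p$ \emph{points away from} $\eta$ if $\eta\notin\partial T_e$. In that case, by the choice of $k$, two forks at $f$ are in the same class if and only if they are in the same $N_\eta$-orbit.

\subsection{Reflection}\label{s:reflect}
Say that two vertices have the \emph{same height} with respect to $\eta$ if they are equidistant from a common vertex of their rays to $\eta$. By Lemma~\ref{s:open}, such vertices lie in one $N_\eta$-orbit.

\begin{lem}
Let $p$ and $p'$ be windows that point away from $\eta$ and whose last vertices have the same height. If $g\in G$ fixes $\eta$, $p$ and $p'$, then $\chi(g,p)=\chi(g,p')$.
\end{lem}

\begin{proof}
Some element of $N_\eta$ carries the last edge of $p$ to the last edge of $p'$. So the same $N_\eta$-orbits of pairs of ends contain forks at these two edges. Both $Q(p)$ and $Q(p')$ are identified with this set of orbits, and both identifications commute with $g$.
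\end{proof}

\subsection{Propagation along a fixed path}\label{s:propagate}
Put $\rho=2k+3$. Composing two reflections gives a translation, and this lets us control an element arbitrarily far from a ball that it fixes.

\begin{lem}
Suppose that $g\in G$ fixes pointwise both a path $(x_0,\dots,x_n)$ and the ball of radius $\rho$ about $x_0$. Then $g$ acts trivially on $Q(p)$ for every window $p$ of the path.
\end{lem}

\begin{proof}
Extend the path backward by a ray $x_0,x_{-1},x_{-2},\dots$ with end $\theta$. Choose ends $\theta_0$ and $\theta_{-1}$ that branch off the extended path at $x_0$ and at $x_{-1}$. These three ends lie in three disjoint shadows, namely that of $(x_{-1},x_{-2})$ and those of the two branching edges.

Since $\rho\ge k+2$, Lemma~\ref{s:open} allows us to multiply $g$ on the right by elements supported in these shadows so that the product fixes $\theta$, $\theta_0$ and $\theta_{-1}$. This does not change $g$ on $x_0$ or on the shadow of $(x_0,x_1)$. So we may assume that $g$ itself fixes the three ends.

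Put $p_j=(x_j,\dots,x_{j+k+1})$ and $q_j=(x_{-j},\dots,x_{-j-k-1})$. Apply Lemma~\ref{s:reflect} first with $\eta=\theta_0$ and then with $\eta=\theta_{-1}$. For $2\le j\le n-k-1$ we obtain
\[
\chi(g,p_j)=\chi(g,q_j)=\chi(g,p_{j-2}).
\]
The same holds for the identity element, so $|Q(p_j)|=|Q(p_{j-2})|$. Finally, the classes in $Q(p_0)$ and $Q(p_1)$ are determined by edges in the ball of radius $\rho$, so $g$ fixes all of them. By induction, $\chi(g,p_j)=|Q(p_j)|$ for all $j$.
\end{proof}

\subsection{Uniform branching}\label{s:U}
Consider the following condition.
\begin{itemize}
\item[(U)] There is $N$ such that, whenever $g\in G$ fixes a path of length $N$ pointwise, $\chi(g,p)>0$ for some window $p$ of that path.
\end{itemize}

\begin{lem}
Condition {\rm(1)} implies {\rm(U)}.
\end{lem}

\begin{proof}
Suppose that (U) fails. Then for arbitrarily large $n$ there are a path $(x_0,\dots,x_n)$ and an element $g_n$ fixing it, such that $\chi(g_n,\cdot)$ vanishes on all its windows. After conjugating and passing to a subsequence, all these paths begin with the same window $p_0$.

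Let $K$ be the pointwise stabilizer of $p_0$, a compact open subgroup of $G$. It is transitive on the set $V_n$ of endpoints of paths of length $n$ that begin with $p_0$. Let $X_n(g)$ be the number of vertices of $V_n$ fixed by $g$. For a random $g\in K$, conjugation invariance gives
\[
\PP(X_n>0)=\sum_{y\in V_n}\PP(gy=y)\,\EE(X_n^{-1}\mid gy=y)=\EE(X_n^{-1}\mid gx_n=x_n).
\]

Let $K'\le K_{x_n}$ be the subgroup that fixes the ball of radius $\rho$ about $x_0$ pointwise. Its index is at most a constant $B$ independent of $n$. Let $g\in g_nK'$. By Lemma~\ref{s:propagate}, $\chi(g,\cdot)$ vanishes on all windows of the path. Suppose that $g$ fixes some $y\in V_n$ whose path from $x_0$ branches off at $x_i$, with $k+1\le i\le n-k-1$. Then $g$ fixes the two edges $k+1$ steps below $(x_{i-1},x_i)$ in the directions of $x_n$ and $y$. By Section~\ref{s:forks} it fixes a class of forks for the window ending at $x_i$, which is impossible.

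Hence $X_n\le\Delta^k$ on $g_nK'$, and $\PP(X_n>0)\ge B^{-1}\Delta^{-k}$ for arbitrarily large $n$. These events decrease with $n$, so their intersection has positive measure. This contradicts (1).
\end{proof}

\subsection{Three fixed ends}\label{s:three}
\begin{lem}
Conditions {\rm(U)} and {\rm(4)} are equivalent.
\end{lem}

\begin{proof}
Assume (U), and let $g$ fix pointwise a ray to $\eta$. On this ray there is a window $p$ pointing away from $\eta$ with $\chi(g,p)>0$. So for some $r\in N_\eta$ the element $gr$ fixes a fork. It also fixes $\eta$, and it agrees with $g$ near $\eta$. Thus (4) holds.

Assume that (U) fails, and fix a line $(x_j)_{j\in\Z}$. By transitivity on paths, for each $n$ some element fixes $(x_{-n},\dots,x_n)$ and has $\chi=0$ on all its windows. An accumulation point $g$ of these elements fixes the line and has $\chi=0$ on all its windows. Let $\eta=\lim_{j\to-\infty}x_j$.

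If (4) held, then for some $r\in N_\eta$ the element $gr$ would fix a pair of distinct ends other than $\eta$. So $g$ would preserve the $N_\eta$-orbit of that pair. Every vertex has the same height as some $x_j$, so this orbit contains a fork at some edge $(x_{j-1},x_j)$. Then $\chi(g,p)>0$ for the window $p$ ending at $x_j$, a contradiction.
\end{proof}

The theorem will now follow once we show that (U) implies (C).

\subsection{Orbits on triples}\label{s:triples}
\begin{lem}
For each $m\ge1$ there is a constant $C_m$ such that, for all $e$ and $n$, the group $R_e$ has at most $C_m(n+1)^{m-1}$ orbits on $L_n(e)^m$.
\end{lem}

\begin{proof}
By Lemma~\ref{s:open} we can take $C_1=\Delta^k$. This also bounds the number of orbits of constant tuples. The entries of a nonconstant tuple have a last common ancestor in $T_e$, for which there are at most $C_1n$ choices modulo $R_e$. Given this vertex, there are at most $\Delta^m$ ways to distribute the entries among the edges descending from it. The entries then fall into $s\ge2$ blocks, of sizes $m_1,\dots,m_s$, on which the rigid stabilizers of these edges act independently. By induction on $m$, each distribution accounts for at most $\prod_iC_{m_i}(n+1)^{m_i-1}=O((n+1)^{m-2})$ orbits.
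\end{proof}

\subsection{A second moment estimate}\label{s:second}
Assume (U). Fix an edge $e$ and a vertex $x\in L_n(e)$. For $0\le j\le n$, let $f_j$ be the edge below $e$ with $x\in L_j(f_j)$, so that $f_n=e$. Let $S_j$ be the stabilizer of $x$ in $R_{f_j}$. Then $S_0\le S_1\le\dots\le S_n$. For $2J\le n$ put
\[
W_J=L_{2J}(f_{2J})\setminus L_J(f_J)\subseteq L_n(e).
\]

\begin{lem}
There is $c>0$, depending only on $G$, with the following property. If $h\in G$ fixes $e$ and $x$, and $N\le J\le n/2$, then for a random $s\in S_{2J}$ the element $hs$ fixes a vertex of $W_J$ with probability at least $c$.
\end{lem}

\begin{proof}
Write $R=R_{f_{2J}}$ and $S=S_{2J}$. The element $h$ normalizes both groups, and both $h$ and $S$ preserve $W_J$. Let $Z$ be the number of vertices of $W_J$ fixed by $hs$. The map $(y,y')\mapsto(x,y,y')$ embeds the set of $S$-orbits on $W_J^2$ in the set of $R$-orbits on $L_{2J}(f_{2J})^3$. So Lemmas~\ref{s:burnside} and~\ref{s:triples} give $\EE Z^2\le C_3(2J+1)^2$.

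The edges $f_{2J},\dots,f_{J+1}$ form a path of length $J$ fixed by $h$. By (U), it has at least $\lfloor J/N\rfloor$ windows $p$ with $\chi(h,p)>0$. Let $f_i$ be the last edge of such a window. Take a fork at $f_i$ whose class is fixed by $h$, and let $x',x''$ be the vertices of $L_i(f_i)$ through which it passes. Then $d(x',x'')=2i$, and the $R$-orbit $\mathcal O$ of $(x',x'')$ is $h$-invariant.

Since $i+k\le2J$, Lemma~\ref{s:open} shows that $R$ carries $x'$ to $x$. Hence $\{y:(x,y)\in\mathcal O\}$ is a nonempty $h$-invariant $S$-orbit. Its vertices are at distance $2i>2J$ from $x$. So it lies in $W_J$, and different windows give different orbits. By Lemma~\ref{s:burnside}, $\EE Z\ge\lfloor J/N\rfloor\ge J/(2N)$. The Cauchy--Schwarz inequality now gives
\[
\PP(Z>0)\ge\frac{(\EE Z)^2}{\EE Z^2}\ge\frac1{36\,C_3N^2}.\qedhere
\]
\end{proof}

\subsection{Conditioning on a fixed vertex}
We deduce (C) by size-biasing, in the manner of Lyons, Pemantle and Peres \cite{LPP}. Fix $g\in G_e$, let $r\in R_e$ be random, and let $X_n$ be the number of vertices of $L_n(e)$ fixed by $gr$. Lemmas~\ref{s:burnside} and~\ref{s:triples} give $\EE X_n\le C_1$.

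Let $n\ge 2N$, and condition on an event $\{grx=x\}$ of positive probability, where $x\in L_n(e)$. Then $gr=hs$, where $h\in G$ is a constant element fixing $e$ and $x$, and $s$ is a random element of $S_n$. Put $J_l=2^lN$ and $\ell=\lfloor\log_2(n/N)\rfloor$. For $0\le l<\ell$, let $A_l$ be the event that $hs$ fixes a vertex of $W_{J_l}$.

The group $S_{J_l}$ acts trivially on $W_{J_l}$, so $A_l$ depends only on the coset $sS_{J_l}$. Hence the coset $sS_{J_{l+1}}$ determines $A_{l+1},\dots,A_{\ell-1}$. Given that this coset is $s_0S_{J_{l+1}}$, the event $A_l$ has probability at least $c$, by Lemma~\ref{s:second} applied to $hs_0$. So the number of events $A_l$ that occur stochastically dominates a binomial variable $Y$ with parameters $\ell$ and $c$.

The sets $W_{J_l}$ are disjoint and do not contain $x$. Therefore
\[
\EE(X_n^{-1}\mid grx=x)\le\EE\frac1{1+Y}\le\frac1{c(\ell+1)}.
\]
Summing over $x$, we obtain
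\[
\PP(X_n>0)=\sum_x\PP(grx=x)\,\EE(X_n^{-1}\mid grx=x)\le\frac{C_1}{c(\ell+1)},
\]
which tends to $0$ as $n\to\infty$. This proves (C).

In case (b) we have now shown
\[
(1)\Rightarrow(\mathrm U)\Rightarrow(\mathrm C)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)\qquad\text{and}\qquad(\mathrm U)\Leftrightarrow(4).
\]
The main theorem is proved. \qed

\section{Corollaries and examples}

\subsection{Random tuples}
We prove Corollary~\ref{cor:tuples}. The $n$-tuples that freely generate a group acting almost freely form a Borel subset of $G^n$. Under (1) this set is conull, by (3), Fubini's theorem and induction on $n$. The converse follows by looking at the first coordinate.

In a closed branch group, the product of the rigid stabilizers of the vertices of any one level is closed and of finite index, hence open. So (a) holds. On a rooted tree, an element fixes infinitely many vertices exactly when it fixes an end. This gives the second assertion.

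\subsection{A local criterion}\label{s:criterion}
Let $T$ be $d$-regular and let $G$ be closed and $2$-transitive on $\partial T$. Let $H_e$ and $P_e$ be the groups that $G_e$ and $R_e$ induce on the children of $e$. Thus $H_e$ is a point stabilizer in a local action, and $P_e$ is normal in $H_e$.

\begin{lem}
Suppose that for every $e$ the group $P_e$ is transitive, and every coset of $P_e$ in $H_e$ contains an element with at least two fixed points. Then $G$ satisfies {\rm(b)} and {\rm(1)--(4)}.
\end{lem}

\begin{proof}
By induction on the level and compactness, each $R_f$ is transitive on $\partial T_f$. So (b) holds. Let $g$ fix pointwise a ray to $\eta$, and let $e$ be an edge of this ray pointing away from $\eta$. For some $r\in R_e$, the element $gr$ fixes two children $f,f'$ of $e$. Multiplying further by elements of $R_f$ and $R_{f'}$, we make it fix an end below each of them. This proves (4).
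\end{proof}

\subsection{Burger--Mozes groups}
Color the geometric edges with $d$ colors so that every vertex sees each color once. For $F\le\Sym(d)$, the group $U(F)$ of \cite[Section~3.2]{BM} consists of the automorphisms that induce at every vertex a permutation of the colors belonging to $F$. It satisfies $G_e=R_eR_{\bar e}$, so it is locally decomposable. If $F$ is $2$-transitive, then $U(F)$ is $2$-transitive on $\partial T$ and $P_e=H_e$, so Lemma~\ref{s:criterion} applies.

Suppose that $F$ is not $2$-transitive. The edges below $e$ that are fixed by a random element of $G_e$ form a multitype Galton--Watson process, whose types are the colors. Its mean matrix has zero diagonal and entries $1/|F_i\cdot j|$ for $j\ne i$, so it is primitive. The $i$-th row sum is the number of orbits of $F_i$ on the other colors. All row sums are at least $1$ and one of them is larger, so the Perron eigenvalue exceeds $1$. The process survives with positive probability, and (1) fails.

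\subsection{Insoluble point stabilizers}
We finish the proof of Corollary~\ref{cor:local}. Let $G$ be closed and $2$-transitive on the boundary of a regular tree. Its local actions are then $2$-transitive. Reid \cite[Theorem~1.2]{Re} proved that $P_e$ contains the soluble residual of $H_e$, and hence every perfect subgroup of $H_e$. (The one exception in his theorem occurs on a tree that is not regular.)

By Lemma~\ref{s:criterion}, it suffices to find a transitive perfect subgroup $P\le H_e$ such that every $\sigma\in H_e$ preserves some $P$-orbit of ordered pairs of distinct points. If the local action contains $\Alt(d)$ and $d\ge6$, take the $2$-transitive group $P=\Alt(d-1)$.

The other $2$-transitive groups of degree greater than $59^2$ with insoluble point stabilizers fall into the following families (see \cite[Section~7.7]{DM}).
\begin{itemize}
\item Groups with socle $\mathrm{PSL}_m(q)$, $m\ge3$, acting on projective points. Take $P=q^{m-1}{:}\,\mathrm{SL}_{m-1}(q)$ and the pairs that are not collinear with the stabilized point.
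\item The groups $\mathrm{Sp}_{2m}(2)$, where $H_e=\mathrm O^\pm_{2m}(2)$ acts on the nonzero singular vectors. Take $P=\Omega^\pm_{2m}(2)$ and the nonperpendicular pairs.
\item Affine groups, where $H_e$ is semilinear and normalizes $P=\mathrm{SL}_m(q)$ with $m\ge3$, or $P=\mathrm{Sp}_{2m}(q)$ with $m\ge2$, or $P=G_2(q)$ with $q\ge4$ even. Take, respectively, the linearly independent pairs, the independent perpendicular pairs, and the ordered bases of lines of the generalized hexagon.
\item Affine groups, where $H_e$ is semilinear and normalizes $P=\mathrm{SL}_2(q)$. Let $\phi$ be the field automorphism attached to $\sigma$. If $\phi$ fixes some $\lambda\ne0,1$, take the pairs $(v,\lambda v)$. Otherwise $\delta\mapsto\phi(\delta)/\delta$ is a bijection of $\mathbf F_q^\times$. Then the map $\delta\mapsto\kappa\phi(\delta)$, by which $\sigma$ acts on determinants, fixes some $\delta\neq0$. Take the pairs of determinant $\delta$.
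\end{itemize}
This proves Corollary~\ref{cor:local}.

\subsection{Condition (1) is not automatic}\label{s:ex1}
The following example is an unrooted analogue of Radi's groups \cite{Ra}. Let $d=4$, and let $G$ consist of the automorphisms whose color permutations have the same sign at all vertices. It contains $U(\Alt(4))$ as an open subgroup of index two, so it satisfies both (a) and (b).

An odd permutation of four colors that fixes one color fixes exactly one more. So every element of the odd coset that fixes an edge fixes a whole line. These elements form a nonempty open set. Thus $G$ fails (1), although it lies between the groups $U(\Alt(4))$ and $\Aut(T)$, which both satisfy it.

\subsection{Condition (1) alone is not enough}\label{s:ex2}
Let $Q=\langle(12),(34)\rangle$ and $D=\langle Q,(13)(24)\rangle$. On the rooted $4$-ary tree, let $G$ consist of the automorphisms whose local permutations lie in $D$ and, on each level, all lie in one coset of $Q$. This is a closed weakly branch group, containing the iterated wreath product $W$ of $Q$. The elements of $D\setminus Q$ have no fixed points, and almost every $a\in G$ uses this coset on some level. So (1) holds.

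Now condition on $a$ acting as $(13)(24)$ at the root, and on the coset used on each level. The sections of $a$ at the vertices $1$ and $3$ are then independent and uniform in one coset of $W$. So the section of $a^2$ at the vertex $1$ is a random element of $W$. Its fixed vertices form a Galton--Watson tree with mean offspring $2$, which is infinite with positive probability. Hence (3) fails already for $\Gamma=1$. Other examples in which random subgroups fail to act freely are given in \cite{FR}.

\end{document}
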